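\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\D{\mathbb D}
\def\Im{{\rm Im}\,}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\eop}{\hfill$\Box$\vspace{.1in}}

\begin{document}
\title{A short proof of Langley's theorem on the\\ non-real zeros of $f''+\omega f$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f$ be a real entire function whose zeros, with finitely many exceptions, are real, and let $\omega>0$. Langley proved that $f''+\omega f$ has at least $2p$ non-real zeros if $f\in U_{2p}^*$, and infinitely many if $f$ has infinite order. A short proof is given which treats both cases at once. It rests on a reverse Schwarz--Pick inequality and a monodromy count.
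\end{abstract}

\section{Introduction}

The subject of this paper is the number of non-real zeros of $f''+\omega f$ when $f$ is a real entire function. For an integer $p\geq0$ let $V_{2p}$ be the set of functions
$$g(z)\exp(-az^{2p+2}),\qquad a\geq0,$$
in which $g$ is real entire, has genus at most $2p+1$ and has only real zeros. These sets increase with $p$. Put $U_0=V_0$, which is the Laguerre--P\'olya class, and $U_{2p}=V_{2p}\setminus V_{2p-2}$ for $p\geq1$. Multiplying the members of $U_{2p}$ by real polynomials without real zeros produces the class $U_{2p}^*$. Zeros will be counted with multiplicity unless they are described as distinct.

Wiman's conjecture on the zeros of $f''$ was settled by the following result. Its first part is due to Sheil-Small and to Edwards and Hellerstein, and its second to Bergweiler, Eremenko and Langley, after work of Levin and Ostrovskii.

\begin{thm}[\cite{BEL,EdwH,LeO,SS}]\label{thmA}
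If $f\in U_{2p}^*$ then the number of non-real zeros of $f''$ is at least $2p$. For real entire $f$ of infinite order, the number of non-real zeros of $ff''$ is infinite.
\end{thm}

Langley then obtained an analogue for $f''+\omega f$, and this is the theorem to be proved here.

\begin{thm}[\cite{La1}]\label{thm1}
Let $\omega>0$, and let the real entire function $f$ have finitely many non-real zeros. Then $f''+\omega f$ has at least $2p$ non-real zeros if $f\in U_{2p}^*$ with $p\in\N$, and infinitely many if the order of $f$ is infinite.
\end{thm}

Examples in \cite{La1} show that neither assertion survives for $\omega<0$. The case of infinite order was taken up again in \cite{La2}, where $f$ is also allowed to be the reciprocal of a real entire function with real zeros.

The proof below keeps the framework of \cite{La1}, which in turn builds on \cite{BEL,LeO,SS}. Thus it uses the Tsuji characteristic, a factorisation of $L=f'/f$, and Langley's auxiliary function, and it passes through a count of the $i$-points of $L$. There are three main changes. First, the long analysis of direct and indirect singularities in \cite{La1} is replaced by the computation of one Laplacian (\S\ref{asym}). Second, the $i$-points are bounded by counting transpositions in a monodromy group (\S\ref{comp}). Third, the factorisation is arranged so that one factor is non-negative on $\R$, and no separation of cases is then needed to count its zeros. Finite and infinite order are handled by the same argument. Only the classical facts in \S\ref{prelim} will be assumed; in particular, no use is made of Theorem \ref{thmA} or of any result of \cite{La1}. The two proofs are compared further in \S\ref{remarks}.

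\section{Preliminaries}\label{prelim}

Write $z=x+iy$, let $H=\{z:y>0\}$, let $D(a,r)$ be the open disc of centre $a$ and radius $r$, and let $\D=D(0,1)$. The Blaschke product with zeros $a_1,\ldots,a_n\in H$, where $n\geq 0$, is $B(z)=\prod(z-a_j)/(z-\bar a_j)$. It has modulus $1$ on $\R$ and at most $1$ on $H$, and as $z\to\infty$ in $H$ it satisfies
\begin{equation}\label{blaschke}
\log\frac1{|B(z)|}=\frac12\sum_{j=1}^n\log\left(1+\frac{4y\,\Im a_j}{|z-a_j|^2}\right)=O\left(\frac{y}{|z|^2}\right).
\end{equation}

For $g$ meromorphic in $\C$ let $\mathfrak n(t,g)$ count the poles of $g$ with $|z-it/2|\leq t/2$ and $|z|\geq1$. The Tsuji characteristic is
$$\mathfrak T(r,g)=\mathfrak m(r,g)+\int_1^r\frac{\mathfrak n(t,g)}{t^2}\,dt,$$
where
$$\mathfrak m(r,g)=\frac1{2\pi}\int_{\sin^{-1}(1/r)}^{\pi-\sin^{-1}(1/r)}\frac{\log^+|g(r\sin\theta\,e^{i\theta})|}{r\sin^2\theta}\,d\theta .$$
The following properties are standard \cite{GO,LeO,Tsuji0}. Up to bounded terms, $\mathfrak T$ is non-decreasing in $r$, is subadditive on sums and products, and is unchanged when $g\not\equiv0$ is replaced by $1/g$. Moreover
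$$\mathfrak m(r,g'/g)=O(\log r+\log^+\mathfrak T(r,g))$$
as $r\to\infty$ outside a set of finite measure. Let $\mathcal S$ be the class of $g$ with $\mathfrak T(r,g)=O(\log r)$; by monotonicity it is enough that this should hold outside a set of finite measure. Then $\mathcal S$ is a field, closed under differentiation, which contains the constants, $1/z$ and $e^{2iz}$.

\begin{lem}\label{growth}
Let $u\geq0$ be subharmonic in $\C$, let $g\in\mathcal S$, and suppose that $u(z)$ and $u(\bar z)$ are at most $\log^+(|g(z)|/y)$ for all large $z\in H$. Then $u(z)=O(|z|\log|z|)$ as $z\to\infty$.
\end{lem}
\textit{Proof.} As in \cite[p.332]{LeO}, the substitution $z=r\sin\theta\,e^{i\theta}$ gives
$$\iint_{z\in H,\,|z|\geq R}\frac{\log^+|g(z)|}{|z|^4}\,dx\,dy\leq2\pi\int_R^\infty\frac{\mathfrak m(r,g)}{r^2}\,dr=O\left(\frac{\log R}{R}\right).$$
So the integral of $u$ over $R<|z|<3R$ is $O(R^3\log R)$. For $|z|=2R$ apply the mean value inequality on $D(z,R)$.
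\eop

\begin{lem}[{\cite[Theorem III.68]{Tsuji}; see also \cite{BEL}}]\label{carleman}
Let $u\geq0$ be continuous, subharmonic and non-constant in $\C$. Let $\theta_u(t)$ be the angular measure of $\{z:|z|=t,\ u(z)>0\}$. Put $\theta_u^*(t)=\infty$ if this set is the whole circle, and $\theta_u^*(t)=\theta_u(t)$ otherwise. Then for large fixed $r_1$,
$$\int_{r_1}^r\frac{\pi\,dt}{t\,\theta_u^*(t)}\leq\log\max_{|z|=2r}u(z)+O(1)\quad\hbox{as }r\to\infty .$$
\end{lem}

\begin{lem}[{\cite[Ch. I.6 and Ch. VII.1]{Le}}]\label{herglotz}
Let $\psi\not\equiv0$ be a real meromorphic function on $\C$ with $\Im\psi\geq0$ on $H$. Then there exists $C>0$ with
\begin{equation}\label{cara}
\frac{y}{C|z|^2}\leq|\psi(z)|\leq\frac{C|z|^2}{y}\qquad(z\in H,\ |z|\geq1).
\end{equation}
The poles $t$ of $\psi$ are real and simple, with residues $-\lambda_t<0$ such that $\sum\lambda_t/(1+t^2)<\infty$. As $y\to+\infty$ the quotient $\psi(iy)/(iy)$ has a finite limit $\alpha\geq0$.
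\end{lem}

The last lemma is the usual description of an inverse function with isolated singular values. An asymptotic value of $G$ in $A$ means a limit of $G$ along a path tending to infinity in $A$.

\begin{lem}[{\cite[Ch. XI.1]{Nev}}]\label{cover}
Let $G$ be meromorphic in $\C$ and let $A\subseteq H$ be a component of $G^{-1}(\D)$. Suppose that those critical and asymptotic values of $G$ in $A$ which lie in $\D$ all belong to a finite set $\Sigma\subset\D$. Then $G:A\setminus G^{-1}(\Sigma)\to\D\setminus\Sigma$ is a covering map. If $D$ is a small disc with centre $w\in\Sigma$, then each component of $A\cap G^{-1}(D)$ either\\
(i) contains just one $w$-point of $G$, of multiplicity $m$ say, and is mapped $m:1$ onto $D$, or\\
(ii) is a universal covering of $D\setminus\{w\}$, in which case $w$ is an asymptotic value of $G$ in $A$.
\end{lem}

\section{Proof of Theorem \ref{thm1}: first steps}

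Replacing $f(z)$ by $f(z/\sqrt\omega)$ makes $\omega=1$. Let $f\in U_{2p}^*$ with $p\geq1$, or let $f$ have infinite order and put $p=\infty$. Let $q$ be the number of distinct zeros of $f$ in $H$. Assume that the number $k$ of zeros of $f''+f$ in $H$ is finite. By symmetry it is enough to prove that $p\leq k$.

Set $L=f'/f$, which is not constant, and
\begin{equation}\label{defs}
M=\frac{f''+f}{f}=L'+L^2+1,\qquad\Theta=\frac{L-i}{L+i},\qquad G=e^{2iz}\Theta .
\end{equation}
Here $G=(i-F)/(i+F)$, where $F=(L\tan z-1)/(L+\tan z)$ is the auxiliary function of \cite{La1}. On $\R$ both $\Theta$ and $G$ have modulus $1$, and
\begin{equation}\label{Gprime}
G'=\frac{2ie^{2iz}M}{(L+i)^2}=2ie^{2iz}\,(f''+f)\,\frac{f}{(f'+if)^2}.
\end{equation}
At a zero of $f$ of multiplicity $m$ the last factor has order $2-m\leq1$. Hence in any set the number of zeros of $G'$ is at most the number of zeros of $f''+f$ plus the number of distinct zeros of $f$. In particular $G'$ has finitely many zeros in $H$.

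\begin{lem}\label{LinS}
The functions $L$, $\Theta$, $G$ and $G'$ belong to $\mathcal S$.
\end{lem}
\textit{Proof.} Only $L$ needs to be considered. As in \cite[Lemma 4.1]{La1}, the method is that of Tumura and Clunie \cite[Ch. 3]{Hay}. Let $S(r)$ stand for terms which are $O(\log r+\log^+\mathfrak T(r,L))$ outside a set of finite measure. Put $\mu=M'/M$ and $Q=2L'-\mu L$. Then $L$, $\mu$ and $Q$ have finitely many poles in $H$, and $\mathfrak T(r,\mu)=S(r)$. The equation $M'=\mu M$ reads
\begin{equation}\label{clunie}
LQ=\mu L'+\mu-L''.
\end{equation}
Using the definition of $Q$ where $|L|\leq1$, and (\ref{clunie}) elsewhere, gives
$$|Q|\leq(2+|\mu|)\,|L'/L|+|\mu|+|L''/L|,$$
so that $\mathfrak T(r,Q)=S(r)$. Eliminating $L''$ and $L'$ from (\ref{clunie}) by means of $2L'=\mu L+Q$ leads to
$$(4Q+2\mu'-\mu^2)L=\mu(Q+4)-2Q'.$$
If the coefficient of $L$ is not identically zero then $\mathfrak T(r,L)=S(r)$.

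Otherwise both sides vanish, and $(Q+4)^2=dM$ for some constant $d$. If $d\neq0$ then $\mathfrak T(r,M)=S(r)$. If $d=0$ then $Q=-4$ and $2\mu'=\mu^2+16$, which says that a local branch $g$ of $M^{-1/2}$ solves $g''+4g=0$. Thus $1/M=(ae^{2iz}+be^{-2iz})^2$ with constants $a,b$, and again $\mathfrak T(r,M)=S(r)$. Since $|L|\leq|M|+|L'/L|+1$ by (\ref{defs}), it follows that $\mathfrak T(r,L)=S(r)$ in every case, and so $L\in\mathcal S$.
\eop

Fix $c\in\R$ such that all $c$-points of $L$ are simple, and let
$$Z=\{z\in H:L(z)=c\}\cup\{x\in\R:L(x)=c,\ L'(x)>0\}.$$
If $N$ denotes the number of $i$-points of $L$ in $H$, the aim is to show that
\begin{equation}\label{chain}
p+q\leq\#Z\leq N\leq k+q .
\end{equation}
The next lemma is a variant of the Levin--Ostrovskii factorisation \cite{LeO}. It is modelled on the factorisation of generalised Nevanlinna functions \cite{DLLS}, and uses the exponential representation of self-maps of $H$ \cite{AD}.

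\begin{lem}\label{factor}
There exist real meromorphic functions $\phi,\psi$ with $L=c-\phi\psi$, such that $\Im\psi\geq0$ on $H$ and $\phi\geq0$ on $\R$, while $\phi$ has $2\,\#Z$ zeros and $2q$ poles in $\C$.
\end{lem}
\textit{Proof.} Let $E=\{t\in\R:c<L(t)<\infty\}$. The poles of $L$ are simple with positive residues. So the finite left endpoints of the components of $E$ are the real poles of $L$ and the real points of $Z$, and the finite right endpoints are the remaining real $c$-points. Set
$$\psi(z)=\exp\int_E\left(\frac1{t-z}-\frac{t}{1+t^2}\right)dt\qquad(z\notin\R).$$
For $z\in H$ the imaginary part of the integral is $\int_Ey\,|t-z|^{-2}dt\in[0,\pi]$, and so $\Im\psi\geq0$. A component of $E$ of the form $(a,b)$, $(a,\infty)$, $(-\infty,b)$ or $\R$ contributes to $\psi$ a positive multiple of $(b-z)/(a-z)$, $1/(a-z)$, $z-b$ or $-1$ respectively, and only finitely many components meet any disc. Hence $\psi$ is real meromorphic in $\C$, its poles and zeros are simple and lie at the left and right endpoints respectively, and on $\R$ it has the sign of $c-L$.

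Therefore $\phi=(c-L)/\psi$ is non-negative on $\R$. Its zeros are a double zero at each real point of $Z$ and a simple zero at each non-real $c$-point of $L$. Its poles are simple and lie at the non-real zeros of $f$.
\eop

\begin{lem}\label{rational}
If $\phi$ is rational then $p+q\leq\#Z$. In particular $p$ is then finite, and $\phi$ has a pole of order at least $2$ at infinity.
\end{lem}
\textit{Proof.} This is a familiar estimate of the genus (compare \cite[Lemma 4.2]{La1}). Let $n=\max\{\#Z-q,0\}$, so that $\phi(z)/z^{2n}$ has a finite limit $b\geq0$ at infinity. A real zero $t$ of $f$ has multiplicity $m_t=\lambda_t\phi(t)$, in the notation of Lemma \ref{herglotz}, and so $\sum_{t\neq0}m_t\,t^{-2n-2}<\infty$. Thus $f=P\,\Pi\,e^g$, where $P$ is a real polynomial, $g$ is real entire, and $\Pi$ is the product of Weierstrass factors of genus $2n+1$ over the real zeros $t\neq0$. Now
$$\frac{\Pi'(z)}{\Pi(z)}=z^{2n+1}\sum_{t\neq0}\frac{m_t}{t^{2n+2}}\cdot\frac{t}{z-t},\qquad\left|\frac{t}{z-t}\right|\leq\frac{|z|}{|y|}.$$
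Together with (\ref{cara}) this shows that
$$g'=c-\phi\psi-P'/P-\Pi'/\Pi=O(|z|^{2n+2}/|y|)\quad\hbox{as }z\to\infty .$$
Hence $T(r,g')=m(r,g')=O(\log r)$ and $g$ is a polynomial. By dominated convergence the sum above tends to $0$ along the imaginary axis, so that $g'(iy)/(iy)^{2n+1}\to-b\alpha\leq0$. Therefore $g(z)=-az^{2n+2}+O(|z|^{2n+1})$ with $a\geq0$, and $f$ is the product of a member of $V_{2n}$ and a real polynomial without real zeros. This gives $n\geq p\geq1$, and so $\#Z-q=n\geq p$.
\eop

\section{A Phragm\'en--Lindel\"of lemma}

Choose $r_0\geq1$ so that all poles of $\phi$ lie in $D(0,r_0)$, and then $K\geq1$ so that $|\phi(z)|<K|z|^{3/2}$ for $|z|=r_0$. Define
$$v(z)=\log^+\frac{|\phi(z)|}{K|z|^{3/2}}\quad(|z|\geq r_0),\qquad v(z)=0\quad(|z|<r_0).$$
Then $v$ is continuous and subharmonic in $\C$, with $v(\bar z)=v(z)$. It is not constant, because by Lemma \ref{rational} the function $\phi$ has at infinity either an essential singularity or a pole of order at least $2$. Since $|\phi|\leq C|z^2(L-c)|/y$ for large $z\in H$, by (\ref{cara}), Lemmas \ref{growth} and \ref{LinS} give
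\begin{equation}\label{vgrowth}
v(z)=O(|z|\log|z|).
\end{equation}
In particular $\phi$ has order at most $1$.

The following lemma will be applied twice. The comparison of angular measures in its proof is adapted from \cite[Lemma 5.1]{La1}.

\begin{lem}\label{PL}
Let $u\geq0$ be continuous and subharmonic in $\C$ and vanish outside $H$. Suppose that\\
(a) $u\leq\log^+(|g|/y)$ on $H$ for some $g\in\mathcal S$;\\
(b) $L$ is bounded on $\{z:u(z)>0,\ y>y_0\}$ for some $y_0$.\\
Then $u\equiv0$.
\end{lem}
\textit{Proof.} Suppose not, and let $|z|=t$ be large. If $y\geq t^{3/4}$ and $v(z)>0$ then (\ref{cara}) gives $|L(z)-c|\geq t^{1/4}/C$, and so $u(z)=0$ by (b). By the symmetry of $v$ this implies that
$$\theta_v(t)+2\theta_u(t)\leq2\pi+o(1).$$
Also $\theta_u^*=\theta_u$. It follows that, for large $t$,
$$\frac{\pi}{\theta_v^*(t)}+\frac{2\pi}{\theta_u^*(t)}\geq4 .$$
Indeed, this is clear if $\theta_u(t)\leq\pi/2$. Otherwise $\theta_v^*(t)=\theta_v(t)$, and the Cauchy--Schwarz inequality shows that the left side is at least $9\pi/(\theta_v+2\theta_u)\geq9/2-o(1)$.

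Now divide by $t$ and integrate. Both $u$ and $v$ are $O(|z|\log|z|)$, by (a), Lemma \ref{growth} and (\ref{vgrowth}). So Lemma \ref{carleman} yields $4\log r\leq(3+o(1))\log r$, which is false.
\eop

\section{Asymptotic values of $G$}\label{asym}

The argument of this section is Ahlfors' comparison of metrics of constant curvature \cite{Ahl}, used to bound a derivative from below, with Lemma \ref{PL} serving as the maximum principle. Allowing for critical points by means of a Blaschke factor is a device known from the theory of maximal Blaschke products \cite{KR}. For a different reverse Schwarz--Pick inequality see \cite{Dy}.

\begin{prop}\label{prop1}
The function $G$ has no asymptotic value $\beta$ in $H$ with $0<|\beta|<1$.
\end{prop}
\textit{Proof.} Let $0<\varepsilon<\min\{|\beta|,1-|\beta|\}$ and put
$$g=\frac{G-\beta}{\varepsilon},\qquad\Omega=\{z\in H:|g(z)|<1\}.$$
Let $B$ be the Blaschke product formed with the zeros of $G'$ in $H$. The first step is to prove that
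\begin{equation}\label{reverse}
\frac{|B|}{y}\leq\frac{2|g'|}{1-|g|^2}\qquad\hbox{on }\Omega .
\end{equation}
Since $|G|=1$ on $\R$, the closure of $\Omega$ in $\C$ lies in $H$, and $B/g'$ is analytic and zero-free on this closure. Hence
$$U=\log\frac{|B|\,(1-|g|^2)}{2y\,|g'|}$$
is smooth on $\Omega$ and tends to $-\infty$ at each finite boundary point. Moreover
$$\Delta U=\frac1{y^2}-\frac{4|g'|^2}{(1-|g|^2)^2}=\frac{1-|B|^2e^{-2U}}{y^2},$$
which is positive wherever $U>0$. So the function $u$ which equals $\max\{U,0\}$ on $\Omega$ and $0$ elsewhere is continuous and subharmonic in $\C$. It satisfies (a) of Lemma \ref{PL}, because $1/g'\in\mathcal S$. It also satisfies (b): if $z\in\Omega$ and $y$ is large then $|\Theta|\geq e^{2y}(|\beta|-\varepsilon)\geq2$, and so $|L|\leq3$. Thus $u\equiv0$, which is (\ref{reverse}).

Suppose now that $g\to0$ along a path $\gamma$ tending to infinity in $H$. Let $z_0$ be the initial point of $\gamma$, and let $X$ be the closed disc of centre $z_0$ and radius $6$ in the metric $|dz|/y$. Then $X$ is compact, and $|z|\geq e^{-6}|z_0|$ on $X$. After discarding an initial part of $\gamma$ it may therefore be assumed that $|g|<1/2$ on $\gamma$ and $|B|\geq1/2$ on $X$. In particular $g'\neq0$ on $X$.

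Let $h$ be the branch of $g^{-1}$ which maps $g(z_0)$ to $z_0$, and continue $h$ along any line segment in $D(0,1/2)$ starting at $g(z_0)$. As long as the image stays in $X$, (\ref{reverse}) gives $|dz|/y\leq\frac{16}{3}|dg|$ on it. The segment has length less than $1$, so the image cannot reach $\partial X$, and the continuation is possible along the whole segment. Hence $h$ extends to an analytic map of $D(0,1/2)$ into $X$. By the identity theorem $h(g(z))=z$ on all of $\gamma$. Thus $\gamma\subseteq X$, a contradiction.
\eop

\section{Components of $W$}\label{comp}

Following \cite{La1,SS}, let
$$W=\{z\in H:|G(z)|<1\},\qquad Y=\{z\in H:L(z)\in H\}.$$
On $Y$ the inequality $|G|<e^{-2y}$ holds, so that $Y\subseteq W$. The zeros of $G$ are the $i$-points of $L$, with the same multiplicities.

\begin{prop}\label{prop2}
The number $N$ of $i$-points of $L$ in $H$ is at most $k+q$.
\end{prop}
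\textit{Proof.} Let $A$ be a component of $W$. Since $|G|=1$ on $\R$, it is a component of $G^{-1}(\D)$. Let $N_A,k_A,q_A$ be the contributions to $N,k,q$ from points of $A$. All $i$-points of $L$ in $H$ lie in $W$, and so it suffices to show that $N_A\leq k_A+q_A$.

By Proposition \ref{prop1}, Lemma \ref{cover} applies with $\Sigma$ consisting of $0$ and the finitely many critical values of $G$ in $A$. Take standard generators of the fundamental group of $\D\setminus\Sigma$, one loop around each $w\in\Sigma$, and let $\sigma_w$ be the corresponding permutations of the fibre in $A$ over the base point. They generate a transitive group, because $A\setminus G^{-1}(\Sigma)$ is connected. The cycles of $\sigma_w$, fixed points included, correspond to the components described in Lemma \ref{cover}. Thus a cycle of finite length $m$ corresponds to a $w$-point of multiplicity $m$, and only $\sigma_0$ can have an infinite cycle.

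Let $s$ be the number of zeros of $G'$ in $A$ at which $G\neq0$. A cycle of length $m$ is a product of $m-1$ transpositions, and so the $\sigma_w$ with $w\neq0$ can be written using $s$ transpositions in all. Regard these as the edges of a graph whose vertices are the cycles of $\sigma_0$. By transitivity the graph is connected. Hence $\sigma_0$ has at most $s+1$ cycles.

Suppose first that one of these cycles is infinite. Then $G$ has at most $s$ distinct zeros in $A$. A zero of $G$ of multiplicity $m$ supplies $m-1$ further zeros of $G'$, and so $G'$ has at least $N_A$ zeros in $A$. The remark after (\ref{Gprime}) now gives $N_A\leq k_A+q_A$.

Suppose next that all cycles of $\sigma_0$ are finite. Then $N_A$ is finite and $G$ takes every value in $\D$ exactly $N_A$ times in $A$. Hence $G:A\to\D$ is proper, that is, $|G(z)|\to1$ as $z\to\partial A\cup\{\infty\}$ in $A$. Let $B$ be the Blaschke product formed with the zeros of $G$ in $A$. The maximum principle for $B/G$ gives $|B|\leq|G|$ on $A$. So $|B|<e^{-2y}$ on $A\cap Y$, and (\ref{blaschke}) shows that $A\cap Y$ is bounded.

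Since $A\cap Y$ is a union of components of $L^{-1}(H)$, it follows that $L:A\cap Y\to H$ is proper, and takes every value $N_A$ times. As $t\to+\infty$ the $N_A$ solutions of $L=it$ in $A\cap Y$ approach poles of $L$, and these poles are distinct because they are simple. None of them is real, since near a real pole $x_0$, with residue $m>0$,
$$\Im L(z)=-\frac{my}{|z-x_0|^2}+O(y)<0\qquad(y>0).$$
So they lie in $H\cap\overline A$. At each of them $|G|=e^{-2y}<1$, and hence they lie in $A$. They are zeros of $f$, and therefore $N_A\leq q_A$.
\eop

\section{Completion of the proof}

It is now known that $N$ is finite, and the first two inequalities of (\ref{chain}) remain to be proved.

\begin{lem}\label{Zlem}
The set $Z$ has at most $N$ points.
\end{lem}
\textit{Proof.} Let $B$ be the Blaschke product formed with the $N$ zeros of $\Theta$ in $H$. Then $I=B/\Theta$ is analytic on $H\cup\R$ and has modulus $1$ on $\R$. For $0<\rho<1$ let $u=\log^+|\rho I|$ on $H$ and $u=0$ elsewhere. This function is continuous and subharmonic in $\C$, and $u\leq\log^+(|z/\Theta|/y)$ on $H$. Where $u>0$ the inequality $|\Theta|<\rho$ holds, so that $L$ is bounded there. Lemma \ref{PL} gives $u\equiv0$, and letting $\rho\to1$ shows that $|I|\leq1$ on $H$.

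If $|w|<1$ then $B-wI$ has exactly $N$ zeros in $H$, by Rouch\'e's theorem on large half-discs, and these include all $w$-points of $\Theta$ in $H$. So $L$ takes each value in $H$ at no more than $N$ points of $H$. But for small $\delta>0$ each given point of $Z$ has close to it a solution in $H$ of $L=c+i\delta$; for the real points of $Z$ this is because $L'>0$ there. The lemma follows.
\eop

\begin{lem}\label{philem}
The function $\phi$ is rational.
\end{lem}
\textit{Proof.} By Lemmas \ref{factor} and \ref{Zlem} and (\ref{vgrowth}), the real function $\phi$ has finitely many zeros and poles, and order at most $1$. Hence $\phi(z)=R(z)e^{az}$ with $R$ rational and $a$ real. Suppose that $a\neq0$, and for large $n\in\N$ let $z_n=2\pi in/|a|$. By (\ref{cara}) and the bound $0\leq\arg\psi\leq\pi$ there is a branch $h$ of $\log(R\psi/(c-i))$ on $D(z_n,2\sqrt n)$ with $h=O(\log n)$, and
$$\frac{L(z)-c}{i-c}=\exp\bigl(a(z-z_n)+h(z)\bigr).$$
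By Rouch\'e's theorem the exponent has a zero in $D(z_n,\sqrt n)$. Thus $L$ has infinitely many $i$-points in $H$, contrary to Proposition \ref{prop2}.
\eop

Lemmas \ref{philem} and \ref{rational} give $p+q\leq\#Z$. With Lemma \ref{Zlem} and Proposition \ref{prop2} this establishes (\ref{chain}). Hence $p\leq k$, and Theorem \ref{thm1} is proved.

\section{Concluding remarks}\label{remarks}

In \cite[\S\S5--6]{La1} the counterpart of Proposition \ref{prop1} is proved separately for direct and for indirect singularities. The indirect case calls for a large family of asymptotic paths, further auxiliary functions, and estimates of harmonic measure near the solutions of $\tan z=\beta$. Inequality (\ref{reverse}) does not distinguish between the two kinds of singularity.

The first case in the proof of Proposition \ref{prop2} does the work of \cite[\S3 and \S9]{La1}, where a component containing a logarithmic tract is transformed to a model $R(z)e^{ibz}$. The second case, in which the Schwarz lemma $|B|\leq|G|$ shows that $A\cap Y$ is bounded, takes the place of the separate arguments for finite and infinite order in \cite[\S\S11--12]{La1}. The choice of $c$ and the sign condition on $\phi$ remove the need for the discussion of multiple zeros and sign changes in \cite[\S8]{La1}.

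\end{document}
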